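\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\hE}{\hat{\mathcal E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Oscillatory integrals]
{Asymptotic analysis of oscillatory integrals with $C^{\infty}$ phases
without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kamimoto and Nose extended Varchenko's theorem on oscillatory integrals
with nondegenerate phases to a class $\hE(U)$ of $C^\infty$ functions, by
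constructing a toric resolution of singularities in that class. We give a
short self-contained proof of their theorem in full: the asymptotic
expansion, the decay estimate and its sharpness, together with a formula
for the first coefficient. The analysis rests on one integration by parts
identity and one change of variables. It uses no fan, partition of unity,
dyadic decomposition or local zeta function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the behavior as $t\to+\infty$ of the oscillatory integral
\begin{equation}\label{eq:I}
I(t;\varphi)=\int_{\R^n}e^{itf(x)}\varphi(x)\,dx,
\end{equation}
where the \emph{phase} $f$ is a real-valued $C^\infty$ function with a
critical point at the origin and the \emph{amplitude} $\varphi$ is a
complex-valued $C^\infty$ function supported near that point.

For real analytic phases satisfying a nondegeneracy condition, Varchenko
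\cite{var76} (see also \cite{agv88}) read off the leading term of
$I(t;\varphi)$ from the Newton polyhedron of $f$. An example of Iosevich and
Sawyer \cite{is97} shows that flat terms can change this term when $f$ is only
smooth. Kamimoto and Nose \cite{kn16} introduced a class $\hE(U)$ of smooth
functions for which Varchenko's results remain true. Their theorem
(Theorem~\ref{thm:main} below) has three parts: an asymptotic expansion, a
decay estimate, and the sharpness of that estimate. They prove it by
constructing a toric resolution of $f$, locating the poles of local zeta
functions chart by chart, and inverting a Mellin transform.

Parts of the theorem have since been proved in other ways. The work closest
to ours is that of Gilula \cite{gil18}, who obtains the estimate and the
expansion by real analysis when $f$ is real analytic or its Newton polyhedron
meets every coordinate axis. He bounds $(x_j\partial_jf)_j$ from below by a
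recursive choice of constants, integrates by parts on dyadic boxes, optimizes
and sums over the boxes, and then solves differential inequalities in $t$.
Sharpness is not among his results. Xu \cite{xu25} derives the estimate for
real analytic phases from a toric resolution and van der Corput's lemma. The
proofs of sharpness and the computations of the first coefficient that we know
in general dimension, such as those in \cite{agv88}, \cite{dns05},
\cite{kn16}, use resolution of singularities.

Our purpose is to prove all three parts, for the whole class $\hE(U)$, by one
short argument. Write $\theta_j=x_j\partial_j$. Taylor's formula gives
$f=\sum x^p\psi_p$, a finite sum with exponents in the Newton polyhedron, and
a compactness argument gives $\sum_j|\theta_jf|\ge c\sum|x^p|$. We then use
the following two tools.

The first is the identity
$\int e^{itf}(\theta_j+1+it\theta_jf)g\,dx=0$, valid on each orthant. Dividing
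by $1+t^2\sum(\theta_jf)^2$, which never vanishes, we can integrate by parts
on the whole orthant at once. Combining the same identities along the facet
normals, we get differential equations in $t$ which yield the expansion.

The second is the substitution $x=t^{-w}y$, where $w$ is a variable of
integration. Its Jacobian is exactly the expected power of $t$ times the
expected power of $\log t$, and the new integrand has a majorant independent
of $t$. The decay estimate is then immediate, and dominated convergence gives
the first coefficient and hence sharpness.

Several ingredients have earlier sources. For the estimate and the expansion
we follow Gilula's plan: a gradient inequality, integration by parts, and
operators $t\,d/dt+\mu$. Lemma~\ref{lem:rep} is a form of
\cite[Proposition~6.3]{kn16}. The gradient inequality is known for analytic
phases (\cite{yos89}, \cite{gil18}); our proof of it is the usual description
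of the closure of a torus orbit. Lemma~\ref{lem:ibp} is the standard
regularization of oscillatory integrals, written with the fields $\theta_j$;
integration by parts along $(\theta_jf)_j$ also appears in \cite{gre24}.
Raising weights one facet at a time is the device used by Nilsson and Passare
\cite{np13} for Mellin transforms. The order of magnitude in
Lemma~\ref{lem:cv} is classical (see \cite{vas77}, \cite{gre10}), and the
shape of the first coefficient is that found by Denef, Nicaise and Sargos
\cite{dns05} for analytic phases. None of these results is assumed: we use
only calculus and elementary facts on polyhedra.

Section~2 contains the definitions and Section~3 the statements. Section~4
treats the phase, and Section~5 sets up the two tools. The theorems are proved
in Section~6. Section~7, on which nothing else depends, gives examples and a
comparison with the toric approach. Numbered references to \cite{kn16} are to
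the arXiv version of 2012.

\medskip
\emph{Notation and symbols.}
\begin{enumerate}
\item $\Z_+$ and $\R_+$ are the sets of nonnegative integers and reals,
$\N=\{1,2,\dots\}$, $\one=(1,\dots,1)$, and $e_1,\dots,e_n$ is the standard
basis of $\R^n$.
\item $\ip ap=\sum a_jp_j$, $\langle a\rangle=\ip a\one$,
$x^p=\prod x_j^{p_j}$ and $\theta^\alpha=\prod\theta_j^{\alpha_j}$.
\item For $s>0$ and $w,x,z\in\R^n$, we write
$s^wx=(s^{w_1}x_1,\dots,s^{w_n}x_n)$ and $xz=(x_1z_1,\dots,x_nz_n)$.
\item A zero-dimensional space carries the counting measure.
\end{enumerate}

\section{Newton polyhedra and the class $\hE(U)$}

\subsection{Newton polyhedra}
Let $f$ be a real-valued $C^\infty$ function on an open neighborhood $U$ of
the origin, with Taylor series $\sum c_px^p$. Suppose that $c_0=0$ and that
some $c_p\ne0$. The \emph{Newton polyhedron} $P=\Gamma_+(f)$ is the convex
hull of $\bigcup\{p+\R_+^n;\,c_p\neq0\}$. It is an $n$-dimensional rational
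polyhedron, equal to the convex hull of its vertices plus $\R_+^n$. By a face
we mean a nonempty face, possibly $P$ itself. The elementary facts in this
subsection can be found in \cite{zie95}.

For $a\in\R_+^n$ put $l(a)=\min_{p\in P}\ip ap$, and say that $a$
\emph{defines} the face $\{p\in P;\,\ip ap=l(a)\}$. Given a face $\gamma$, the
vectors $a\in\R^n_+$ with $\ip a\cdot=l(a)$ on $\gamma$ form a rational cone
whose dimension is the codimension of $\gamma$. Its relative interior consists
of the vectors defining $\gamma$. If $a$ defines $\gamma$, then
\[
W(\gamma):=\{j;\ \gamma+\R_+e_j\not\subset\gamma\}=\{j;\ a_j>0\},
\]
and $\gamma$ is compact if and only if all $a_j>0$. We denote by $T_\gamma x$
the point obtained from $x$ by replacing $x_j$ with $0$ for $j\in W(\gamma)$.

Let $\cA$ be the set of primitive vectors $a\in\Z_+^n$ which define a facet
and satisfy $l(a)>0$, and let $\cN=\{a/l(a);\,a\in\cA\}$. These sets are
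finite and nonempty, and
\[
P=\{p\in\R_+^n;\ \ip wp\ge1\text{ for all }w\in\cN\}.
\]
For $b\in(0,\infty)^n$ put $h(b)=\min_{w\in\cN}\ip wb$, so that $b/h(b)$ lies
on the boundary of $P$. The \emph{Newton distance} is $d=d(f)=1/h(\one)$. The
\emph{principal face} $\tau_*$ is the face containing $d\one$ in its relative
interior, and its codimension $m=m(f)$ is the \emph{Newton multiplicity}. The
set
\[
\Delta=\{w\in\R_+^n;\ l(w)=1\text{ and }\ip wp=1\text{ for all }p\in\tau_*\}
\]
is the section of the cone of $\tau_*$ by the hyperplane
$\langle w\rangle=1/d$. It is a polytope of dimension $m-1$, whose relative
interior points define $\tau_*$.

\subsection{The $\gamma$-part and the class $\hE(U)$}
Following \cite{kn16}, we say that $f$ belongs to $\hE(U)$ if the limit
\begin{equation}\label{eq:part}
f_\gamma(x)=\lim_{s\downarrow0}s^{-l(a)}f(s^ax)
\end{equation}
exists for every face $\gamma$, every $a\in\Z_+^n$ defining $\gamma$ and every
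$x\in U$. Lemma~\ref{lem:rep} shows that, near the origin, the
\emph{$\gamma$-part} $f_\gamma$ does not depend on $a$, and that it is the
polynomial $\sum_{p\in\gamma}c_px^p$ when $\gamma$ is compact.

The function $f$ is \emph{nondegenerate} over $\R$ with respect to $P$ if
$\nabla f_\gamma\neq0$ on $(\R\setminus\{0\})^n$ for every compact face
$\gamma$. By quasihomogeneity, it is equivalent to require this only on
$U\cap(\R\setminus\{0\})^n$.

\section{Main results}

From now on $f$ satisfies the following conditions.
\begin{enumerate}
\item[(A)] $f\in C^\infty(U)$ is real-valued, $f(0)=0$, $\nabla f(0)=0$ and
$\Gamma_+(f)\ne\emptyset$.
\item[(B)] $f\in\hE(U)$, and $f$ is nondegenerate over $\R$ with respect to
$\Gamma_+(f)$.
\end{enumerate}
The amplitude $\varphi$ is any element of $C_0^\infty(Q)$, where
$Q=(-r,r)^n$ is a small cube depending only on $f$.

\subsection{Known results}
Given an expansion \eqref{eq:exp}, consider the pairs $(\alpha,k)$ such that
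$C_{\alpha k}(\varphi)\ne0$ for amplitudes supported in arbitrarily small
neighborhoods of the origin. The lexicographically largest pair is denoted by
$(\beta(f),\eta(f))$; its entries are the \emph{oscillation index} and its
\emph{multiplicity}. Here is the theorem to be proved.

\begin{theorem}[{\cite[Theorems 3.3, 3.5, 3.7]{kn16}}]\label{thm:main}
Under the conditions $(A)$ and $(B)$, the following hold.
\begin{enumerate}
\item[(i)] There is an asymptotic expansion
\begin{equation}\label{eq:exp}
I(t;\varphi)\sim\sum_\alpha\sum_{k=1}^nC_{\alpha k}(\varphi)\,
t^\alpha(\log t)^{k-1}\qquad(t\to+\infty),
\end{equation}
where $\alpha$ runs through finitely many arithmetic progressions of negative
rational numbers determined by $\Gamma_+(f)$ alone.
\item[(ii)] $|I(t;\varphi)|\le C(\varphi)\,t^{-1/d}(\log t)^{m-1}$ for
$t\ge2$. In particular $\beta(f)\le-1/d$.
\item[(iii)] We have $\beta(f)=-1/d$ and $\eta(f)=m$ in each of the following
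cases:
\begin{enumerate}
\item[(a)] $d>1$;
\item[(b)] $f\ge0$ on $U$, or $f\le0$ on $U$;
\item[(c)] $1/d$ is not an odd integer and $f_{\tau_*}$ has no zero in
$U\cap(\R\setminus\{0\})^n$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\subsection{Precise forms of the results}
We obtain (i) and (iii) from two more precise statements. Let
\[
\Lambda=\Bigl\{\frac{\langle a\rangle+\nu}{l(a)};\ a\in\cA,\ \nu\in\Z_+\Bigr\}
=\{\mu_1<\mu_2<\cdots\},\qquad \mu_1=1/d.
\]

\begin{theorem}\label{thm:exp}
There are polynomials $P_1,P_2,\dots$ of degree at most $n-1$, depending on
$\varphi$, such that for every $N\in\Z_+$
\[
I(t;\varphi)=\sum_{j=1}^Nt^{-\mu_j}P_j(\log t)
+O\bigl(t^{-\mu_{N+1}}(\log t)^{n-1}\bigr)\qquad(t\ge2).
\]
\end{theorem}

\begin{remark}
The set $-\Lambda$ is contained in the set of exponents given in
\cite[Remark~3.4]{kn16}, which also involves the negative integers and the
rays added in subdividing the normal fan. That the facets suffice is known for
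the phases treated in \cite{gil18}; see also \cite{ds89}.
\end{remark}

Number the coordinates so that the projection $\mathrm{pr}:\R^n\to\R^m$ to the
first $m$ coordinates is injective on the linear span of $\Delta$. Put
\[
\kappa=m!\,\mathrm{vol}_m\bigl(\mathrm{pr}\,\mathrm{conv}(\{0\}\cup\Delta)\bigr),
\qquad \Omega=\{y\in\R^n;\ |y_1|=\dots=|y_m|=1\},
\]
and give each of the $2^m$ sheets of $\Omega$ the measure
$dy=dy_{m+1}\cdots dy_n$. Below, $f_{\tau_*}$ is extended by \eqref{eq:rep2}
to all $y$ with $T_{\tau_*}y\in Q$.

\begin{theorem}\label{thm:coef}
Suppose that $d>1$, or that near the origin $f_{\tau_*}$ does not change sign
within any one open orthant. Then the integrals
\[
C_\pm=\kappa\int_{\Omega\cap\{\pm f_{\tau_*}>0\}}
\frac{\varphi(T_{\tau_*}y)}{|f_{\tau_*}(y)|^{1/d}}\,dy
\]
converge absolutely, and
\begin{equation}\label{eq:coef}
\lim_{t\to\infty}\frac{t^{1/d}\,I(t;\varphi)}{(\log t)^{m-1}}
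=\frac{\Gamma(1/d)}{(m-1)!}
\bigl[e^{i\pi/(2d)}C_++e^{-i\pi/(2d)}C_-\bigr].
\end{equation}
If $\varphi\ge0$ and $\varphi(0)>0$, then $C_\pm\ge0$ and $C_++C_->0$.
\end{theorem}

This corresponds to \cite[Theorem~10.1]{kn16}; see Section~7.1 for the
constant.

\section{Properties of nondegenerate phases in $\hE(U)$}

\subsection{Generation by monomials}
Let $Q_0\subset U$ be an open cube centered at the origin.

\begin{lemma}\label{lem:rep}
There are a finite set $S\subset P\cap\Z_+^n$, containing all lattice points
of the compact faces of $P$, and real-valued $\psi_p\in C^\infty(Q_0)$ with
$\psi_p(0)=c_p$, such that on $Q_0$
\begin{align}
f(x)&=\sum_{p\in S}x^p\psi_p(x),\label{eq:rep}\\
f_\gamma(x)&=\sum_{p\in S\cap\gamma}x^p\psi_p(T_\gamma x)
\quad\text{for every face }\gamma.\label{eq:rep2}
\end{align}
\end{lemma}

\begin{proof}
Take $K\in\N$ so large that $l(a)\le K$ for all $a\in\cA$ and all compact
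faces lie in $[0,K]^n$. Define measures on $[0,1]$ by $\nu_k=\delta_0/k!$ for
$0\le k<K$ and $d\nu_K=(1-s)^{K-1}ds/(K-1)!$. Each $\nu_k$ has mass $1/k!$,
and Taylor's formula in one variable reads
$g(x)=\sum_{k=0}^Kx^k\int g^{(k)}(sx)\,d\nu_k(s)$. Applying it in each
variable gives $f=\sum_{p\in\{0,\dots,K\}^n}x^p\psi_p$, where
\[
\psi_p(x)=\int(\partial^pf)(s_1x_1,\dots,s_nx_n)\,
d\nu_{p_1}(s_1)\cdots d\nu_{p_n}(s_n),\qquad\psi_p(0)=c_p.
\]

We claim that $\psi_p=0$ if $p\notin P$. Choose $a\in\cA$ with $\ip ap<l(a)$,
and let $\gamma$ be the facet defined by $a$. For $j\in W(\gamma)$ we have
$p_j\le\ip ap<K$, so $\nu_{p_j}$ is concentrated at $0$. It is therefore
enough to show that $\partial^pf=0$ on $T_\gamma(Q_0)$. The Taylor series of
$s\mapsto f(s^ax)$ at $s=0$ is
\[
\sum_\alpha\frac{(\partial^\alpha f)(T_\gamma x)}{\alpha!}\,
x^\alpha s^{\ip a\alpha},
\]
where $\alpha$ runs over the multi-indices supported in $W(\gamma)$. By
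\eqref{eq:part}, the coefficient of each $s^k$ with $k<l(a)$ vanishes for all
$x\in Q_0$. This coefficient is a polynomial in the variables $x_j$,
$j\in W(\gamma)$. Hence $\partial^\alpha f=0$ on $T_\gamma(Q_0)$ for all such
$\alpha$ with $\ip a\alpha<l(a)$. Differentiating in the remaining variables
proves the claim.

Thus \eqref{eq:rep} holds with $S=P\cap\{0,\dots,K\}^n$. Inserting it in
\eqref{eq:part} gives \eqref{eq:rep2}.
\end{proof}

\subsection{The gradient inequality}
For a face $\tau$ put $M_\tau(x)=\sum_{p\in S\cap\tau}x^p$, and let $M=M_P$.
Since $S$ contains the vertices of $P$,
\begin{equation}\label{eq:dom}
x^v\le M(x)\qquad\text{for }v\in P,\ x\in(0,1]^n.
\end{equation}
We shall use the next lemma for $\tau=P$, where $f_\tau=f$, and for
$\tau=\tau_*$.

\begin{lemma}\label{lem:grad}
Let $\tau$ be a face of $P$. There are $r,c>0$ such that
\[
\sum_{j=1}^n|\theta_jf_\tau|\ge cM_\tau\quad\text{on }(0,r)^n.
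\]
If $f_\tau$ does not change sign on $(0,\infty)^n$ near the origin, we may
also arrange that $|f_\tau|\ge cM_\tau$ on $(0,r)^n$.
\end{lemma}

\begin{proof}
It suffices to show that every sequence $x_\nu\to0$ in $(0,\infty)^n$ has a
subsequence along which the ratio of the two sides has a positive limit.
Passing to a subsequence, we find $q\in S\cap\tau$ such that
$x_\nu^{p-q}\to b_p\in[0,1]$ for all $p\in S\cap\tau$. Let
$S'=\{p\in S\cap\tau;\,b_p>0\}$, which contains $q$.

Write the vector $-\log x_\nu$ as $u'_\nu+u''_\nu$, with $u'_\nu$ in the linear
span of $S'-q$ and $u''_\nu$ orthogonal to it. For $p\in S'$ we have
$\ip{u'_\nu}{p-q}\to-\log b_p$. So $u'_\nu$ converges to some $u'$, and
$b_p=y^{p-q}$ for $p\in S'$, where $y_j=e^{-u'_j}$. It follows that every
coordinate of $u''_\nu$ tends to $+\infty$, and so does $\ip{u''_\nu}{p-q}$
for $p\in(S\cap\tau)\setminus S'$, while $\ip{u''_\nu}{p-q}=0$ for $p\in S'$.
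Fix a large $\nu$. The positive vector $u''_\nu$ attains its minimum over
$\tau$ on a compact face $\gamma$, whose vertices lie in $S\cap\tau$. Hence
$S\cap\gamma=S'$.

By \eqref{eq:rep2} we now have, for all $j$ and all $z\in(0,\infty)^n$,
\[
\frac{M_\tau(x_\nu)}{x_\nu^q}\to\frac{M_\gamma(y)}{y^q},\qquad
\frac{(\theta_jf_\tau)(x_\nu)}{x_\nu^q}\to\frac{(\theta_jf_\gamma)(y)}{y^q},
\qquad
\frac{f_\tau(x_\nu z)}{x_\nu^q}\to\frac{f_\gamma(yz)}{y^q}.
\]
Nondegeneracy gives $\nabla f_\gamma(y)\ne0$, which proves the first
assertion. If $f_\tau$ does not change sign, the third limit shows that
$f_\gamma$ does not change sign on $(0,\infty)^n$. Then $f_\gamma(y)\neq0$,
since otherwise $y$ would be a critical point. Taking $z=\one$ proves the
second assertion.
\end{proof}

\section{Lemmas on integrals}

The reflections $x_j\mapsto-x_j$ preserve $P$ and the conditions (A), (B). Fix
$Q=(-r,r)^n$, with $r\le1$ and $\overline Q\subset Q_0$, so that
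Lemma~\ref{lem:grad} holds with this $r$ for all faces and all $2^n$
reflections of $f$. Then $I(t;\varphi)$ is a sum of $2^n$ integrals of the form
\[
J(t;g)=\int_{\R_+^n}e^{itf(x)}g(x)\,dx,\qquad g\in C_0^\infty(Q),
\]
and it is enough to study $J$.

\subsection{Integration by parts}
The integral of $\partial_j(x_je^{itf}g)$ over $\R_+^n$ is zero. That is,
\begin{equation}\label{eq:basic}
J\bigl(t;(\theta_j+1+it\theta_jf)g\bigr)=0\qquad(j=1,\dots,n).
\end{equation}

\begin{lemma}\label{lem:ibp}
For each $N\in\N$ there is a constant $C_N$, independent of $t>0$ and of
$g\in C_0^\infty(Q)$, such that
\[
|J(t;g)|\le C_N\int_{\R_+^n}(1+tM)^{-N}
\max_{\langle\alpha\rangle\le N}|\theta^\alpha g|\,dx.
\]
\end{lemma}

\begin{proof}
Put $F_j=t\theta_jf$ and $\rho=1+\sum F_j^2$. Apply \eqref{eq:basic} to
$F_jg/\rho\in C_0^\infty(Q)$ and sum over $j$. This gives $J(t;g)=J(t;Lg)$,
where
\[
Lg=\frac g\rho+i\sum_{j=1}^n(\theta_j+1)\Bigl(\frac{F_j}\rho\,g\Bigr).
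\]
Let $B=1+tM$. On $(0,r)^n$, \eqref{eq:rep} gives
$|\theta^\alpha F_j|\le C_\alpha B$ and $|\theta^\alpha\rho|\le C_\alpha B^2$,
and Lemma~\ref{lem:grad} gives $\rho\ge cB^2$. Hence $\theta^\alpha(1/\rho)$
and $\theta^\alpha(F_j/\rho)$ are $O(B^{-1})$ for every $\alpha$, uniformly in
$t$. Now $L^Ng$ is a linear combination of terms $\theta^\alpha g$ with
$\langle\alpha\rangle\le N$, each multiplied by $N$ such factors. Since
$J(t;g)=J(t;L^Ng)$, the lemma follows.
\end{proof}

\subsection{A change of variables}
Let $b\in(0,\infty)^n$ and $h=h(b)$. Let $\gamma$ be the face containing $b/h$
in its relative interior, and $k\in\{1,\dots,n\}$ its codimension. The set
\[
A=\{w\in\R^n;\ \ip wp=1\text{ for all }p\in\gamma\}
\]
contains an element of $\cN$, so it is an affine space of dimension $k-1$.
Note that $\ip wb=h$ on $A$. Number the coordinates so that
$w_1,\dots,w_{k-1}$ are affine coordinates on $A$, and put
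\[
Y=\{y\in(0,\infty)^n;\ y_1=\dots=y_{k-1}=1\}.
\]
We use the measures $dw=dw_1\cdots dw_{k-1}$ on $A$ and $dy=dy_k\cdots dy_n$
on $Y$.

\begin{lemma}\label{lem:cv}
Let $N>h$. For $t\ge2$, let $G_t$ be a measurable function on $(0,\infty)^n$
which vanishes outside $(0,1]^n$ and satisfies $|G_t|\le(1+tM)^{-N}$. Then
\begin{equation}\label{eq:cv}
\int G_t(x)\,x^{b-\one}dx
=t^{-h}(\log t)^{k-1}\int_{A\times Y}G_t(t^{-w}y)\,y^{b-\one}\,dw\,dy,
\end{equation}
and the integrand on the right is dominated by an integrable function
independent of $t$.
\end{lemma}

\begin{proof}
The map $(w,y)\mapsto x=t^{-w}y$ is a bijection of $A\times Y$ onto
$(0,\infty)^n$. In the variables $w$, $\log y$, $\log x$ it is affine and
triangular, with determinant $\pm(\log t)^{k-1}$. Moreover $x^b=t^{-h}y^b$.
This gives \eqref{eq:cv}.

Put $e=n-k+1$ and $\delta=h/e$. Choose affinely independent points
$v_1,\dots,v_e\in\gamma$ with barycenter $b/h$, and let
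$z_j=y^{v_j}=tx^{v_j}$. A vector orthogonal to all the $v_j$ is parallel to
$A$, so it is zero if its first $k-1$ coordinates are zero. Hence
$\log y\mapsto\log z$ is a linear isomorphism, and
\[
y^b=\prod_{j=1}^ez_j^\delta,\qquad
y^{-\one}dy=\mathrm{const}\cdot\prod_{j=1}^e\frac{dz_j}{z_j}.
\]

Suppose that $x\in(0,1]^n$. Then $z_j\le tM(x)$ by \eqref{eq:dom}, so
$|G_t(x)|\le\prod_j(1+z_j)^{-N/e}$. For $j<k$, the inequalities
$x^b\le x_j^{b_j}\le1$ read $t^{-h}y^b\le t^{-b_jw_j}\le1$, and they imply
\[
0\le b_jw_j\le h+2|\log y^b|.
\]
As a majorant, take $y^{b-\one}\prod_j(1+z_j)^{-N/e}$ times the characteristic
function of this range of $w$. Its integral is a constant multiple of
\[
\int_{(0,\infty)^e}\Bigl(h+2\delta\Bigl|\sum_j\log z_j\Bigr|\Bigr)^{k-1}
\prod_{j=1}^e\frac{z_j^{\delta-1}\,dz_j}{(1+z_j)^{N/e}},
\]
which is finite because $0<\delta<N/e$.
\end{proof}

\section{Proofs of the theorems in Section 3}

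\subsection{Proof of Theorem \ref{thm:main} (ii)}
Let $\alpha\in\Z_+^n$ and $g\in C_0^\infty(Q)$. Every $\theta$-derivative of
$x^\alpha g$ is $O(x^\alpha)$ on $\R^n_+$. Lemma~\ref{lem:ibp}, followed by
Lemma~\ref{lem:cv} with $b=\alpha+\one$, therefore gives
\begin{equation}\label{eq:decay}
|J(t;x^\alpha g)|\le C\,t^{-h(\alpha+\one)}(\log t)^{k-1}\qquad(t\ge2),
\end{equation}
with $k\le n$ as in Section~5.2. For $\alpha=0$ we have $h(\one)=1/d$ and
$k=m$, which is the required estimate. \qed

\subsection{Proofs of Theorem \ref{thm:exp} and Theorem \ref{thm:main} (i)}
Let $D=t\,d/dt$. By a \emph{term} we mean an expression
\[
u(t)=t^\ell J(t;x^\alpha g),\qquad
\ell\in\Z_+,\quad\alpha\in\Z_+^n,\quad g\in C_0^\infty(Q),
\]
in which $\ip w\alpha\ge\ell$ for all $w\in\cN$. Its \emph{weights} are the
numbers
\[
\lambda_w=\ip w{\alpha+\one}-\ell\in\Lambda\qquad(w\in\cN).
\]
Let $\cV_N$ be the linear span of the terms all of whose weights are at least
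$\mu_N$. Then $J(t;\varphi)\in\cV_1$, and by \eqref{eq:decay}
\begin{equation}\label{eq:V}
u(t)=O\bigl(t^{-\mu_N}(\log t)^{n-1}\bigr)\qquad\text{for }u\in\cV_N.
\end{equation}

\underline{\it Step 1.} (\emph{Raising one weight.})
Fix a term $u$ and $w\in\cN$, and put $E=\sum w_j\theta_j$. Apply
\eqref{eq:basic} to $x^\alpha g$, multiply by $w_j$ and sum over $j$. Since
$Du=\ell u+it^{\ell+1}J(t;fx^\alpha g)$, we get
\begin{equation}\label{eq:euler}
(D+\lambda_w)u=it^{\ell+1}J\bigl(t;(f-Ef)x^\alpha g\bigr)
-t^\ell J(t;x^\alpha Eg).
\end{equation}
Here $Eg=\sum_{w_j>0}w_jx^{e_j}\partial_jg$, and \eqref{eq:rep} gives
\[
f-Ef=\sum_{p\in S}(1-\ip wp)\,x^p\psi_p
-\sum_{p\in S}\sum_{w_j>0}w_j\,x^{p+e_j}\partial_j\psi_p.
\]
So the right side of \eqref{eq:euler} is a finite sum of terms in which
$(\ell,\alpha)$ is replaced either by $(\ell,\alpha+e_j)$ with $w_j>0$, or by
$(\ell+1,\alpha+q)$ with $q\in P\cap\Z^n_+$ and $\ip wq>1$. In both cases
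\emph{no weight decreases and the weight $\lambda_w$ strictly increases.}

\underline{\it Step 2.} (\emph{The differential equation.})
Let $u$ be a term whose weights are at least $\mu_N$. If some
$\lambda_w=\mu_N$, Step~1 shows that $(D+\mu_N)u$ is a sum of such terms, each
having fewer weights equal to $\mu_N$ than $u$ has. If no weight equals
$\mu_N$, then $u\in\cV_{N+1}$, and $\cV_{N+1}$ is stable under $D$ by Step~1.
Hence $(D+\mu_N)^R\cV_N\subset\cV_{N+1}$, where $R$ is the number of elements
of $\cN$. By induction and \eqref{eq:V},
\begin{equation}\label{eq:ode}
\prod_{j=1}^N(D+\mu_j)^R\,J(t;\varphi)
=O\bigl(t^{-\mu_{N+1}}(\log t)^{n-1}\bigr).
\end{equation}

\underline{\it Step 3.} (\emph{Solving it.})
For $\mu<\mu_{N+1}$, the operator
$u\mapsto-t^{-\mu}\int_t^\infty s^{\mu-1}u(s)\,ds$ is a right inverse of
$D+\mu$ which preserves the bound on the right of \eqref{eq:ode}. Thus
$J(t;\varphi)$ is the sum of a function obeying that bound and a solution of
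the homogeneous equation:
\[
J(t;\varphi)=\sum_{j=1}^Nt^{-\mu_j}P_j(\log t)
+O\bigl(t^{-\mu_{N+1}}(\log t)^{n-1}\bigr),
\]
with polynomials $P_j$. These are unique, hence independent of $N$. Comparing
the cases $N=j-1$ and $N=j$ gives $P_j(\log t)=O((\log t)^{n-1})$, so
$\deg P_j\le n-1$. Summing over the orthants proves Theorem~\ref{thm:exp}, and
with it Theorem~\ref{thm:main}~(i). \qed

\subsection{Proof of Theorem \ref{thm:coef}}
Write $h=1/d$, $\tau=\tau_*$ and $T=T_{\tau_*}$. By the two preceding
subsections, the limit
\[
c(\varphi)=\lim_{t\to\infty}t^h(\log t)^{1-m}J(t;\varphi)
\]
exists. We compute it with Lemma~\ref{lem:cv} for $b=\one$, in which case
$k=m$ and $A$ is the affine hull of $\Delta$.

The set $\mathrm{pr}\,A$ is a hyperplane of $\R^m$ missing the origin. After
permuting the first $m$ coordinates, we may thus assume that
$w_1,\dots,w_{m-1}$ are coordinates on $A$. Let $w^0\in A$ be the point where
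they vanish, and let $|\Delta|=\int_\Delta dw$. The formula for the volume of
a pyramid gives $|w^0_m|\,|\Delta|=\kappa/(m-1)!>0$. Note also that $w_j=0$
for $w\in A$ and $j\notin W(\tau)$. Hence $\{1,\dots,m\}\subset W(\tau)$, and
for $w\in A$ and $s>0$, \eqref{eq:rep2} gives
\begin{equation}\label{eq:hom}
T(s^wy)=Ty,\qquad f_\tau(s^wy)=sf_\tau(y),\qquad M_\tau(s^wy)=sM_\tau(y).
\end{equation}

\underline{\it Step 1.} (\emph{Damping.})
Let $\ep>0$. On $\R_+^n$ we have $|\theta^\alpha M|\le C_\alpha M$, and
therefore
\[
\bigl|\theta^\alpha\bigl((1-e^{-\ep tM})\varphi\bigr)\bigr|
\le C'_\alpha\,\ep tM,
\]
with $C'_\alpha$ independent of $\ep$ and $t$. Lemma~\ref{lem:ibp} with
$N>h+1$ and Lemma~\ref{lem:cv} give
\begin{equation}\label{eq:damp}
\bigl|J(t;\varphi)-J(t;e^{-\ep tM}\varphi)\bigr|
\le C\ep\,t^{-h}(\log t)^{m-1}\qquad(t\ge2),
\end{equation}
with $C$ independent of $\ep$ and $t$.

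\underline{\it Step 2.} (\emph{The limit $t\to\infty$.})
For fixed $\ep$, Lemma~\ref{lem:cv} applies to a constant multiple of
$G_t=e^{itf-\ep tM}\varphi$. Fix $(w,y)\in A\times Y$ and put $x=t^{-w}y$, so
that $tx^p=t^{1-\ip wp}y^p$.

If $w$ is in the relative interior of $\Delta$, then $x\to Ty$, and $tx^p$
tends to $y^p$ for $p\in S\cap\tau$ and to $0$ for the other $p\in S$. By
Lemma~\ref{lem:rep}, $G_t(x)\to e^{if_\tau(y)-\ep M_\tau(y)}\varphi(Ty)$.

If $w\notin\Delta$, then either some $w_j<0$, and $x$ leaves $Q$, or
$\ip wp<1$ for some vertex $p$, and $tM(x)\to\infty$. In both cases
$G_t(x)\to0$.

The relative boundary of $\Delta$ is a null set in $A$. By dominated
convergence,
\[
c_\ep:=\lim_{t\to\infty}t^h(\log t)^{1-m}J(t;e^{-\ep tM}\varphi)
=|\Delta|\int_Ye^{if_\tau(y)-\ep M_\tau(y)}\varphi(Ty)\,dy,
\]
and this integral converges absolutely. By \eqref{eq:damp},
$|c(\varphi)-c_\ep|\le C\ep$.

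Let $\Omega_+=\Omega\cap(0,\infty)^n$, and write $y=s^{w^0}\xi$ with $s>0$ and
$\xi\in\Omega_+$. Then $dy=|w^0_m|\,s^{h-1}ds\,d\xi$, because
$\langle w^0\rangle=h$. Use \eqref{eq:hom} and the formula
$\int_0^\infty e^{-s\zeta}s^{h-1}ds=\Gamma(h)\zeta^{-h}$ for
$\operatorname{Re}\zeta>0$. We obtain
\begin{equation}\label{eq:abel}
c(\varphi)=\frac{\kappa\,\Gamma(h)}{(m-1)!}\lim_{\ep\downarrow0}
\int_{\Omega_+}\bigl(\ep M_\tau(\xi)-if_\tau(\xi)\bigr)^{-h}
\varphi(T\xi)\,d\xi,
\end{equation}
and the absolute convergence above says that
\begin{equation}\label{eq:Mint}
\int_{\Omega_+}M_\tau(\xi)^{-h}|\varphi(T\xi)|\,d\xi<\infty.
\end{equation}

\underline{\it Step 3.} (\emph{The limit $\ep\to0$.})
We claim that, under either hypothesis of the theorem,
\begin{equation}\label{eq:fint}
\int_{\Omega_+}|f_\tau(\xi)|^{-h}|\varphi(T\xi)|\,d\xi<\infty,
\end{equation}
where $0^{-h}=\infty$. Replacing $\varphi$ by a majorant in $C_0^\infty(Q)$,
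we may assume for this purpose that $\varphi\ge0$.

If $d>1$, then $\cos(\pi h/2)>0$ and
$\operatorname{Re}\zeta^{-h}\ge\cos(\pi h/2)|\zeta|^{-h}$ for
$\operatorname{Re}\zeta>0$. The integrals in \eqref{eq:abel} stay bounded as
$\ep\downarrow0$, so Fatou's lemma gives \eqref{eq:fint}.

If $f_\tau$ does not change sign on the orthant near the origin, then
$|f_\tau|\ge cM_\tau$ on $(0,r)^n$ by Lemma~\ref{lem:grad}. This extends to
all $\xi\in(0,\infty)^n$ with $T\xi\in Q$, by \eqref{eq:hom} with $w$ in the
relative interior of $\Delta$ and $s$ small. So \eqref{eq:fint} follows from
\eqref{eq:Mint}.

In particular $f_\tau(\xi)\neq0$ for almost every $\xi$ with
$\varphi(T\xi)\ne0$. Where $\pm f_\tau>0$, the function
$(\ep M_\tau-if_\tau)^{-h}$ is bounded by $|f_\tau|^{-h}$ and tends to
$e^{\pm i\pi h/2}|f_\tau|^{-h}$. Dominated convergence in \eqref{eq:abel} and
summation over the orthants give \eqref{eq:coef}.

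Finally, let $\varphi\ge0$ and $\varphi(0)>0$. The set
$\{\xi\in\Omega_+;\,\varphi(T\xi)>0\}$ is open, and it is nonempty because
$\{1,\dots,m\}\subset W(\tau)$. Hence $C_++C_->0$. \qed

\subsection{Proof of Theorem \ref{thm:main} (iii)}
Theorem~\ref{thm:coef} applies in all three cases; in case (b), $f_{\tau_*}$
inherits the sign of $f$ by \eqref{eq:part}. Take any $\varphi\ge0$ with
$\varphi(0)>0$. In cases (a) and (c), the bracket in \eqref{eq:coef} has real
part $\cos(\pi/(2d))(C_++C_-)\ne0$. In case (b), exactly one of $C_\pm$ is
nonzero. So in every case the limit \eqref{eq:coef} is nonzero. Together with
(i) and (ii), this gives $\beta(f)=-1/d$ and $\eta(f)=m$. \qed

\section{Examples and remarks}

\subsection{Example 1}
Let $f=x_1^6+x_1^2x_2^2(1+e^{-1/x_3^2})+x_2^6$, as in
\cite[Section~11.3]{kn16}. Here $d=m=2$, and $\Delta$ is the segment from
$(1/3,1/6,0)$ to $(1/6,1/3,0)$. Thus $\kappa=1/12$, and
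\[
\lim_{t\to\infty}\frac{t^{1/2}I(t;\varphi)}{\log t}
=\frac{\sqrt\pi\,e^{i\pi/4}}3\int_{\R}
\frac{\varphi(0,0,y)}{(1+e^{-1/y^2})^{1/2}}\,dy.
\]
The 2012 version of \cite{kn16} has $6$ in place of $3$. Its constant
$L_\sigma=1/24$ accounts for only one of the two cones into which the cone
over $\Delta$ is subdivided, whereas $\kappa$ accounts for both, as in
\cite[Theorem~1]{dns05}.

\subsection{Example 2}
Section~6.4 shows that the limit \eqref{eq:coef} is nonzero for every real
$\varphi\ge0$ with $\varphi(0)>0$. Remarks~3.2 and~3.9 of \cite{kn16} impose
these conditions only on $\operatorname{Re}\varphi$. By \eqref{eq:coef}, that
is enough in Theorem~\ref{thm:main}~(iii) when $\tau_*$ is compact or
$f_{\tau_*}$ has one sign, but it is not enough in general. For $f=x_1^2x_2$
we have $d=2$, $m=1$ and $C_\pm=\int_{\pm y>0}|y|^{-1/2}\varphi(0,y)\,dy$. Let
$\varphi=(1+i\lambda x_2)\chi$, where $\chi\ge0$ is even in $x_2$ and
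$\chi(0)>0$. For a suitable real $\lambda$ we get $C_\pm=(1\pm i)C$ with
$C>0$, and the limit vanishes.

\subsection{Relationship with the toric approach}
The two main tools of \cite{kn16} can be recovered from the above.

Let $a^1,\dots,a^n\in\Z_+^n$ be a lattice basis whose members attain their
minima over $P$ at a common vertex $p$. Put $l_j=l(a^j)$ and
$\pi(y)_k=\prod_jy_j^{a^j_k}$. By \eqref{eq:rep},
$f\circ\pi=\tilde f\prod_jy_j^{l_j}$, where $\tilde f$ is smooth and
$\tilde f(0)=c_p\ne0$. We have
$y_j\partial_j(f\circ\pi)=\sum_ka^j_k(\theta_kf)\circ\pi$ and
$|x^p|\circ\pi=\prod_j|y_j|^{l_j}$. So Lemma~\ref{lem:grad} and continuity
give $\sum_j|l_j\tilde f+y_j\partial_j\tilde f|\ge c>0$ on $\pi^{-1}(Q)$. At
each zero of $\tilde f$ there is therefore a $j$ with $y_j\ne0$ and
$\partial_j\tilde f\ne0$. This is the resolution theorem
\cite[Theorem~8.10]{kn16} near the origin.

Next let $Z_\pm(s)=\int\max\{\pm f,0\}^s\varphi\,dx$. For
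$\operatorname{Re}s>0$, Laplace inversion gives
\[
Z_\pm(s)=\frac{\Gamma(s+1)}{2\pi}\int(i\zeta)^{-s-1}I(\pm\zeta;\varphi)\,d\zeta,
\]
where the contour is the real axis, indented below the origin. Apply
Theorem~\ref{thm:exp} to $\pm f$, and use
\[
\int_1^\infty t^{-s-\mu-1}(\log t)^{k-1}dt=(k-1)!\,(s+\mu)^{-k}.
\]
It follows that $Z_\pm$ extend meromorphically to the plane, with poles in
$(-\Lambda)\cup(-\N)$. The order at $-1/d$ is at most $m$, or $m+1$ if
$1/d\in\N$. If $1/d\in\N$ and $m=n$, then $f_{\tau_*}$ is a multiple of
$x_1\cdots x_n$ and the limit \eqref{eq:coef} vanishes, so the order is at
most $n$. This is \cite[Theorem~9.1]{kn16}.

\begin{thebibliography}{99}

\bibitem{agv88} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko,
\emph{Singularities of Differentiable Maps II}, Birkh\"auser, 1988.

\bibitem{dns05} J. Denef, J. Nicaise and P. Sargos, Oscillating integrals and
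Newton polyhedra, J. Anal. Math. \textbf{95} (2005), 147--172;
arXiv:math/0405317.

\bibitem{ds89} J. Denef and P. Sargos, Poly\`edre de Newton et distribution
$f^s_+$. I, J. Anal. Math. \textbf{53} (1989), 201--218.

\bibitem{gil18} M. Gilula, Some oscillatory integral estimates via real
analysis, Math. Z. \textbf{289} (2018), 377--403; arXiv:1611.00107.

\bibitem{gre10} M. Greenblatt, Oscillatory integral decay, sublevel set
growth, and the Newton polyhedron, Math. Ann. \textbf{346} (2010), 857--895.

\bibitem{gre24} M. Greenblatt, Oscillatory integrals and weighted gradient
flows, arXiv:2403.12751.

\bibitem{is97} A. Iosevich and E. Sawyer, Maximal averages over surfaces,
Adv. Math. \textbf{132} (1997), 46--119.

\bibitem{kn16} J. Kamimoto and T. Nose, Toric resolution of singularities in a
certain class of $C^\infty$ functions and asymptotic analysis of oscillatory
integrals, J. Math. Sci. Univ. Tokyo \textbf{23} (2016), 425--485;
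arXiv:1208.3924.

\bibitem{np13} L. Nilsson and M. Passare, Mellin transforms of multivariate
rational functions, J. Geom. Anal. \textbf{23} (2013), 24--46;
arXiv:1010.5060.

\bibitem{var76} A. N. Varchenko, Newton polyhedra and estimation of
oscillating integrals, Funct. Anal. Appl. \textbf{10} (1976), 175--196.

\bibitem{vas77} V. A. Vasil'ev, Asymptotic exponential integrals, Newton's
diagram, and the classification of minimal points, Funct. Anal. Appl.
\textbf{11} (1977), 163--172.

\bibitem{xu25} S. Xu, An effective van der Corput-type method in higher
dimensions, arXiv:2511.19922.

\bibitem{yos89} E. Yoshinaga, Topologically principal part of analytic
functions, Trans. Amer. Math. Soc. \textbf{314} (1989), 803--814.

\bibitem{zie95} G. M. Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in
Mathematics 152, Springer, 1995.

\end{thebibliography}
\end{document}
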